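\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\re}{Re}

\title[Multiple interpolation in the Fock space]{A characterization of
multiple interpolation in the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

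\begin{document}

\begin{abstract}
We characterize the interpolating divisors, and the separated sampling
divisors, for the Fock spaces $\F^p$, $1<p<\infty$, with no restriction on the
multiplicities. Besides separation there are two conditions. One is an area
inequality which replaces the Beurling density. The other is a condition of
Helson--Szeg\H{o} type, imposed where two large critical discs nearly touch.
In contrast with the case of bounded multiplicities, the answer depends on $p$,
and the problem contains that of interpolation in the Paley--Wiener spaces.
\end{abstract}

\maketitle

\section{Introduction and main results}

By the theorems of Seip and Seip--Wallst\'en \cite{S,SW}, a separated sequence
is interpolating for the Fock space exactly when its upper density is below the
critical value, and sampling exactly when its lower density is above it. Brekke
and Seip \cite{BS} extended this to problems involving a bounded number of
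derivatives at each point, and raised the question of unbounded multiplicities.
In the Hardy spaces, interpolation with arbitrary multiplicities is described
by the generalized Carleson condition of Nikolski and Vasyunin, see \cite{N}.

The work closest to ours is that of Borichev, Hartmann, Kellay and Massaneda
\cite{BHKM}, who attach to a point of multiplicity $m$ a critical disc of radius
$\sqrt m$. They show that a divisor is interpolating if these discs are disjoint
after a constant is added to their radii, and only if they are disjoint after a
constant is subtracted. They obtain similar covering conditions for sampling.
Conditions of the same kind, with the same gap, were later found for Bergman
spaces \cite{ACHK} and for spaces of polynomials \cite{CMO}. For bounded
multiplicities in weighted Fock spaces see \cite{EHR}.

In this paper we give necessary and sufficient conditions. It turns out that
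the density theorems do have an extension to arbitrary multiplicities, but that
it is only a part of the answer. Between two large discs which nearly touch, the
problem becomes one-dimensional, and is governed by a Toeplitz operator.

\subsection{The Hilbert space case}
For $1<p<\infty$, the Fock space $\F^p$ consists of the entire functions with
\[
\|f\|_p^p=\frac p{2\pi}\int_\C|f(z)|^pe^{-p|z|^2/2}\,dm(z)<\infty,
\]
where $dm$ is area measure. Other Gaussian weights reduce to this one by a
dilation. The translations $T_wf(z)=e^{\bar wz-|w|^2/2}f(z-w)$ are isometries of
$\F^p$.

A divisor $X=\{(\lambda,m_\lambda)\}_{\lambda\in\Lambda}$ is a discrete set
$\Lambda\subset\C$ with multiplicities $m_\lambda\ge1$. Let $N^p_\lambda$ be the
subspace of functions in $\F^p$ which vanish at $\lambda$ to order at least
$m_\lambda$. We use the definitions of \cite{BHKM}.

\begin{definition*}
The divisor $X$ is \emph{sampling} for $\F^p$ if
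$\|f\|_p^p\asymp\sum_\lambda\|f\|^p_{\F^p/N^p_\lambda}$ for $f\in\F^p$. It is
\emph{interpolating} for $\F^p$ if, whenever
$\sum_\lambda\|f_\lambda\|^p_{\F^p/N_\lambda^p}<\infty$, there is $f\in\F^p$ with
$f-f_\lambda\in N^p_\lambda$ for all $\lambda$.
\end{definition*}

Let $D(z,r)$ be the open disc of centre $z$ and radius $r$, and $D(r)=D(0,r)$.
Set
\[
r_\lambda=\sqrt{m_\lambda},\qquad D_\lambda=D(\lambda,r_\lambda),\qquad
\nu_\eps=\sum_{\lambda\in\Lambda}\chi_{D(\lambda,r_\lambda+\eps)},\qquad
\nu=\nu_0 .
\]
We call $X$ \emph{separated} if there are $a\ge1$ and $0<\delta\le1/2$ such that
\begin{equation}\label{sep}
|\lambda-\lambda'|\ge\max(4\delta,\ r_\lambda+r_{\lambda'}-a),\qquad
\lambda\ne\lambda'.
\end{equation}

\begin{definition*}
Let $W\ge1$. A \emph{neck of order} $W$ is a pair $\{\lambda,\lambda'\}$ of
distinct points of $\Lambda$ with $|\lambda-\lambda'|\le r_\lambda+r_{\lambda'}+W$.
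We label it so that $r_\lambda\ge r_{\lambda'}$, and we translate and rotate the
coordinates so that $\lambda=ir_\lambda$ and $\lambda'$ lies on the imaginary
axis below $\lambda$. The \emph{length} of the neck is
$\ell=W\sqrt{r_{\lambda'}}$, and its \emph{phase} is
\[
\vartheta(x)=2\int_0^x\!\int_{-\ell}^{\ell}\bigl(1-\nu(t+is)\bigr)\,ds\,dt,
\qquad |x|<\ell .
\]
A condition involving a constant holds \emph{uniformly on long necks} if for
every $W$ there is $\ell_0$ such that it holds, with the same constant, for all
necks of order $W$ and length at least $\ell_0$.
\end{definition*}

Let $H^p_+$ and $H^p_-$ be the Hardy spaces of the upper and lower half-planes.
A real function $\theta$ on an interval $I$ satisfies the \emph{Helson--Szeg\H{o}
condition} with constant $\kappa>0$ if there is $h\in H_+^\infty$ such that
\begin{equation}\tag{HS}\label{HS}
\|h\|_\infty\le1,\qquad \re\bigl(he^{i\theta}\bigr)\ge\kappa
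\quad\text{a.e. on }I .
\end{equation}
This is a local, one-sided form of the condition in \cite{HS}.

\begin{theorem}\label{thm-int}
A divisor $X$ is interpolating for $\F^2$ if and only if it is separated and the
following two conditions hold.
\begin{itemize}
\item[(a)] There are $\eps\in(0,1)$ and $C$ such that, for all $z\in\C$ and $R>0$,
\begin{equation}\label{areaI}
\int_{D(z,R)}\bigl(\nu_\eps(w)-1\bigr)\log\frac R{|w-z|}\,dm(w)\le CR .
\end{equation}
\item[(b)] The function $-\vartheta$ satisfies \eqref{HS} uniformly on long necks.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-samp}
A separated divisor $X$ is sampling for $\F^2$ if and only if the following two
conditions hold.
\begin{itemize}
\item[(a)] There are $\eps\in(0,1)$ and $C$ such that, for all $z\in\C$ and $R>0$,
\begin{equation}\label{areaS}
\int_{D(z,R)}\bigl(1-\nu_{-\eps}(w)\bigr)\log\frac R{|w-z|}\,dm(w)\le CR .
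\end{equation}
\item[(b)] The function $\vartheta$ satisfies \eqref{HS} uniformly on long necks.
\end{itemize}
\end{theorem}

The sufficient condition for interpolation in \cite{BHKM} is $\nu_\eps\le1$.
Condition \eqref{areaI} asks for this only on average, and up to an error of the
size of the perimeter. Likewise, \eqref{areaS} says that the slightly reduced
discs cover the plane on average. If the multiplicities are bounded, there are no
long necks, and \eqref{areaI}, \eqref{areaS} are forms of the strict density
conditions of \cite{BS}.

\begin{remark}
Separation is a conclusion in Theorem~\ref{thm-int}, but a hypothesis in
Theorem~\ref{thm-samp}. We do not characterize the sampling divisors which are
not separated.
\end{remark}

\subsection{The $\F^p$ Fock spaces}
For general $p$ the area conditions remain the same, and \eqref{HS} is replaced
by a local form of the left invertibility of a Toeplitz operator. We say that a
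real function $\theta$ on $I$ satisfies $(T_p)$ with constant $M$ if, for all
$f_\pm\in H^p_\pm$,
\begin{multline}\tag{$T_p$}
\|f_+\|_{L^p(\R)}+\|f_-\|_{L^p(\R)}\\
\le M\bigl(\|f_+-e^{i\theta}f_-\|_{L^p(I)}+\|f_+\|_{L^p(\R\setminus I)}
+\|f_-\|_{L^p(\R\setminus I)}\bigr).
\end{multline}
Condition $(T_2)$ is equivalent to \eqref{HS} (Lemma~\ref{nehari}), so the next
result contains the previous two. We write $p'=p/(p-1)$.

\begin{theorem}\label{thm-p}
Let $1<p<\infty$.
\begin{itemize}
\item[(a)] A divisor is interpolating for $\F^p$ if and only if it is separated,
\eqref{areaI} holds for some $\eps\in(0,1)$ and $C$, and $-\vartheta$ satisfies
$(T_{p'})$ uniformly on long necks.
\item[(b)] A separated divisor is sampling for $\F^p$ if and only if
\eqref{areaS} holds for some $\eps\in(0,1)$ and $C$, and $\vartheta$ satisfies
$(T_p)$ uniformly on long necks.
\end{itemize}
\end{theorem}

The range $1<p<2$ was left open in \cite{BHKM}. As a by-product we get the
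following answer to a question of Brekke and Seip. It was obtained in \cite{BS}
for bounded multiplicities, and in \cite{BHKM} when $p\ge2$ and
$m_\lambda\to\infty$.

\begin{corollary}\label{cor}
No divisor is both sampling and interpolating for $\F^p$, $1<p<\infty$.
\end{corollary}

To see why necks matter, let two discs grow into the half-planes $y>\pi/2$ and
$y<-\pi/2$. In the limit, the functions vanishing at their centres become the
functions $e^{z^2/2}F(z)$ with $F$ in the Paley--Wiener space $PW^p$, that is, of
exponential type at most $\pi$ and in $L^p(\R)$. (Such subspaces of the Fock space
appear in \cite{ABBH}.) For $p=2$ the neck conditions are local analogues of
the criteria of \cite{HNP} and \cite{OS2} for $PW^2$. Our last result shows that
this cannot be avoided. A separated set $\Sigma\subset\R$ is called interpolating
for $PW^p$ if $PW^p|_\Sigma=\ell^p(\Sigma)$.

\begin{theorem}\label{thm-PW}
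Let $1<p<\infty$.
\begin{itemize}
\item[(a)] For every separated set $\Sigma\subset\R$, the construction of
Section~\ref{secPW} gives a separated divisor which satisfies \eqref{areaI}, and
which is interpolating for $\F^p$ if and only if $\Sigma$ is interpolating for
$PW^p$.
\item[(b)] For every $q\in(1,\infty)$, $q\ne p$, there is a divisor which is
interpolating for $\F^p$ and not for $\F^q$.
\end{itemize}
\end{theorem}

The paper is organized as follows. Section~\ref{secgeo} contains the geometry,
and deduces Corollary~\ref{cor} from Theorem~\ref{thm-p}. In
Section~\ref{secdbar} both parts of Theorem~\ref{thm-p} are reduced to a single
statement on the $\db$ operator, which is proved in Sections~\ref{secarea} and
\ref{secneck}. Theorem~\ref{thm-PW} is proved in Section~\ref{secPW}.

A few words on the method. We spread each multiplicity over its critical disc,
as in \cite{BHKM}, and study $\db$ on the set $E$ that remains when slightly
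smaller discs are removed. The use of $\db$ and of Jensen's formula in such
problems comes from \cite{BO,OS1}, and that of limits of translates from Beurling
\cite{Be}. The proof rests on an alternative. If $E\cap D(z,R)$ has area much
larger than $R$, then the trace of a commutator forces a strict density
inequality; this argument is in the spirit of Battle's proof \cite{Ba} of the
Balian--Low theorem. If the area is $O(R)$, then $z$ lies in a neck; here we adapt
Wesler's proof \cite{W} that the radii in an infinite disc packing of full measure
have a divergent sum. The facts on Hardy spaces that we use (M.~Riesz's theorem,
the maximal theorem, duality) can be found in \cite{G}.

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$.
The constants may depend on $p$, on $X$, and on parameters that have already been
fixed. The area of a set $A$ is $|A|$, we write $z=x+iy$, and
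\[
\cC g(z)=\frac1\pi\int\frac{g(w)}{z-w}\,dm(w),\qquad
\av F_{z,R}=\int_{D(z,R)}F(w)\log\frac R{|w-z|}\,dm(w).
\]
Thus $\db\cC g=g$ and $\av F_{z,R}=\int_0^R\bigl(\int_{D(z,t)}F\,dm\bigr)\,dt/t$.

\section{Geometrical results}\label{secgeo}

From now on $X$ satisfies \eqref{sep}, except in Lemma~\ref{lemsep}.

\subsection{Cores}
Call $\lambda$ \emph{large} if $r_\lambda\ge a+2$. Put $\rho_\lambda=r_\lambda-a-1$
if $\lambda$ is large, and $\rho_\lambda=\delta$ otherwise. Define
\[
B_\lambda=D(\lambda,\rho_\lambda),\qquad
B^*_\lambda=D(\lambda,\rho_\lambda+\delta)\subset D_\lambda,\qquad
E=\C\setminus\bigcup_\lambda B_\lambda .
\]
We call $B_\lambda$ a \emph{core} and $B_\lambda^*\setminus B_\lambda$ its
\emph{collar}. If $\lambda$ is large, then $B^*_\lambda$ meets no other
$D_{\lambda'}$, so $\nu=1$ on $B_\lambda^*$. All the discs $B_\lambda^*$ are
therefore disjoint, and the collars lie in $E$. Every point of $D_\lambda$ is at
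bounded distance from a disc of radius $\delta$ contained in $B_\lambda$. Hence a
unit disc meets a bounded number of the $D_\lambda$, and $\nu_1$ is bounded.

\begin{lemma}\label{lemarea}
Condition \eqref{areaI} holds for some $\eps\in(0,1)$ and $C$ if and only if there
are $c,C>0$ such that
\begin{equation}\label{area}
\sigma\av{1-\nu}_{z,R}\ge c\av{\chi_E}_{z,R}-CR,\qquad z\in\C,\ R>0,
\end{equation}
with $\sigma=1$. The same is true for \eqref{areaS} with $\sigma=-1$.
\end{lemma}

\begin{proof}
Let $L(t)$ be the total length of the circles $\partial D_\lambda$ inside $D(z,t)$,
and $P=\int_0^RL(t)\,dt/t$. We have $L(t)\lesssim t$ for $t\le1$, and for $t\ge1$
a bounded change of $t$ changes $L(t)$ by $O(t)$. Projecting annuli of bounded
width radially onto $\partial D_\lambda$ we get, up to errors $O(R)$ and uniformly
in $|\eps|<1$,
\[
\av{|\nu_\eps-\nu|}\asymp|\eps|P,\qquad
P\lesssim\av{\chi_E}\le\av{1-\nu}+CP .
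\]
The lower bound for $\av{\chi_E}$ comes from the collars. For the upper bound,
note that $\chi_E\le1-\nu+\nu'$, where $\nu'=0$ on the large cores and $\nu'=\nu$
elsewhere.

Conditions \eqref{areaI} and \eqref{areaS} read
$\sigma\av{1-\nu}\ge\av{|\nu_{\sigma\eps}-\nu|}-CR$. This follows from
\eqref{area} if $\eps$ is small. Conversely, it implies that both $P$ and
$|\av{1-\nu}|$ are $\lesssim\sigma\av{1-\nu}+CR$, which gives \eqref{area}.
\end{proof}

\subsection{The thin part of $E$}

\begin{lemma}\label{lemthin}
For every $K$ there is $W_0\ge1$ with the following property. If $z\in E$,
$R\ge W_0$ and $|E\cap D(z,R)|\le KR$, then two cores of radius at least $R$ come
within distance $W_0$ of $z$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that for all $K,\eta>0$ there is $R(K,\eta)$ such that,
if $z\in E$, $R\ge R(K,\eta)$ and $|E\cap D(z,R)|\le KR$, then two cores of radius
at least $R/\eta$ come within distance $\eta R$ of $z$.

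Take a sequence of counterexamples with $R\to\infty$, and rescale $D(z,R)$ to
$D(2)$. The area of $E\cap D(2)$ now tends to $0$. Since the collars lie in $E$,
the circles $\partial B_\lambda$ have bounded total length in $D(3/2)$. So among
the cores meeting $D(1)$, those of radius at most $s<1/4$ have total area $O(s)$,
while the number of the others is bounded in terms of $s$. Order these cores by
decreasing radius and pass to a diagonal subsequence. Those which do not shrink
to points converge to disjoint open discs or half-planes $B^1,B^2,\dots$. These
omit $0$ and cover almost all of $D(1)$, and their boundaries have finite total
length in $D(1)$.

No two of the $B^k$ are complementary half-planes, for $0$ would lie on their
common boundary, and we started from counterexamples. Hence any two have at most
one boundary point in common. Almost every horizontal or vertical chord of $D(1)$
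avoids these countably many points, meets $\bigcup_k\partial B^k$ in a finite set,
and is covered by the $B^k$ up to a set of length zero. The finite set cuts the
chord into intervals, each contained in some $B^k$, and adjacent intervals must
lie in the same $B^k$. So the chord lies in a single $B^k$. As intersecting chords
lie in the same $B^k$, one of the $B^k$ is dense in a neighbourhood of $0$. By
convexity it contains $0$, a contradiction.

\emph{Step 2.} Fix a small absolute constant $\eta$, and let $B,B'$ be the cores
given by Step~1. Choose coordinates in which their centres are on the imaginary
axis, the real axis separates them, and $x_0=\re z\ge0$. Over the interval
$[x_0,x_0+R/2]$ they bound a channel which is contained in $D(z,R)$ and has $z$ on
its left end. Its walls have slope $O(\eta)$, and its height $w(x)$ is increasing
and is $O(\eta R)$. It suffices to bound $w(x_0)$.

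Cut the channel at the points $x_{k+1}=x_k+10w(x_k)$. The complete pieces have
total length at least $R/4$. Therefore one of them meets $E$ in area at most
$40Kw$, where $w=w(x_k)$ is its height at the left end. Up to errors $O(\eta w)$,
this piece is a $10w\times w$ rectangle. A core which meets its interior has
radius at most $w$, since it is disjoint from $B$ and $B'$. Thus the horizontal
segment of length $4w$ at the centre of the piece is not contained in a core, and
so it contains a point $\zeta\in E$. The disc $D(\zeta,w/4)$ lies in the piece.
It satisfies the area hypothesis of Step~1 with $160K$ in place of $K$, but not
the conclusion. Hence $w(x_0)\le w\le4R(160K,\eta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm-p}, a sampling and interpolating divisor is separated and
satisfies \eqref{area} with both signs. Adding the two inequalities we get
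$|E\cap D(z,R)|\lesssim\av{\chi_E}_{z,2R}\lesssim R$. By Lemma~\ref{lemthin},
cores of arbitrarily large radius meet a fixed disc, which is impossible.
\end{proof}

\subsection{Necks}
Fix $W$. To a neck of order $W$ we attach the square $Q=(-\ell,\ell)^2$ in its own
coordinates, and we write $tQ=(-t\ell,t\ell)^2$. Since $\ell^2=W^2r_{\lambda'}$,
there is $b=b(W,a)\ge1$ such that, for all sufficiently long necks,
\begin{equation}\label{strip}
10Q\cap\{y>b\}\subset B_\lambda,\qquad 10Q\cap\{y<-b\}\subset B_{\lambda'}.
\end{equation}
Moreover, the squares $2Q$ of distinct long necks are disjoint. Indeed, suppose
that $2Q_1$ meets $2Q$ and $\ell_1\le\ell$. Then $Q_1\subset10Q$. Each of the two
cores belonging to $Q_1$ contains a disc of radius $2b$ inside $Q_1$, and so by
\eqref{strip} it is $B_\lambda$ or $B_{\lambda'}$.

For $\ell_0$ large, put
\[
E'=E'(W,\ell_0)=E\setminus\bigcup\tfrac14Q,
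\]
the union being over the necks of order $W$ and length at least $\ell_0$.

\begin{lemma}\label{lemthick}
For every $K$ there is $W$ such that, for each sufficiently large $\ell_0$,
\begin{itemize}
\item[(a)] there is $R_0\ge1$ such that $|E\cap D(z,R)|\ge KR$ for all $z\in E'$
and $R\ge R_0$;
\item[(b)] $|E\cap D(z,t)|\lesssim|E'\cap D(z,t)|+t$ for all $z\in\C$ and $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $W=20W_0$. If $z\in E$, $R$ is large and $|E\cap D(z,R)|<KR$, then
Lemma~\ref{lemthin} gives a neck of order $W$ and length at least
$\sqrt R\ge\ell_0$. In its coordinates the real axis separates the two cores.
Hence $|y|\le W_0$ and $|x|\le W_0+2\sqrt{W_0r_{\lambda'}}$, so that
$z\in\frac14Q$.

(b) If $\frac12Q\subset D(z,t)$, then by \eqref{strip}, and by looking at the
collar of $B_\lambda$, we have
$|E\cap\frac14Q|\lesssim\ell\lesssim|E'\cap\frac12Q|$. If $\frac12Q$ meets
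$\partial D(z,t)$, then $|E\cap Q\cap D(z,t)|\lesssim\min(\ell,t)$, which is at
most a constant times the length of $Q\cap\partial D(z,t)$. Now sum over the
disjoint squares $Q$.
\end{proof}

\section{Local estimates and the $\db$ operator}\label{secdbar}

\subsection{Separation and jets}
For $m\ge1$ let
\[
\omega_m(t)=\frac{t^2-m}2-m\log\frac t{\sqrt m},\qquad
v_\lambda(z)=-\omega_{m_\lambda}(|z-\lambda|)\,\chi_{D_\lambda}(z).
\]
These functions are taken from \cite{BHKM}. Both $\omega_m$ and $\omega_m'$ vanish
at $\sqrt m$, and $\omega_m''=1+m/t^2$. In particular
\begin{equation}\label{omega}
\omega_m(t)\ge(t-\sqrt m)^2/2,\qquad
\omega_{m_\lambda}(t)\lesssim1\ \text{ for }\
\rho_\lambda-\delta/2\le t\le r_\lambda .
\end{equation}
Also, $\Delta v_\lambda$ is the point mass $2\pi m_\lambda$ at $\lambda$ minus
$2\chi_{D_\lambda}$.

\begin{lemma}\label{lemsep}
Every interpolating divisor for $\F^p$ is separated.
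\end{lemma}

\begin{proof}
If $f\in N_\lambda^p$, then $\log|f|-|z|^2/2-v_\lambda$ is subharmonic in
$D_\lambda$, so $|f(z)|e^{-|z|^2/2}\lesssim\|f\|_pe^{v_\lambda(z)}$ for all $z$.
Let $\lambda\ne\lambda'$ and $w\in\C$. By the closed graph theorem there is
$f\in N^p_\lambda$ with $f-T_w1\in N^p_{\lambda'}$ and $\|f\|_p\lesssim1$.
Evaluating at $w$, we obtain
\[
\max\bigl(v_\lambda(w),v_{\lambda'}(w)\bigr)\ge-C^2/2
\]
with $C$ independent of $\lambda,\lambda',w$. By the first inequality in
\eqref{omega}, the discs $D(\lambda,r_\lambda-C)$ and $D(\lambda',r_{\lambda'}-C)$
are disjoint. Taking $w=\lambda'$ gives $v_\lambda(\lambda')\ge-C^2/2$, and so
$|\lambda-\lambda'|\ge r_\lambda-C$. By symmetry,
$|\lambda-\lambda'|\ge r_\lambda+r_{\lambda'}-2C$ in all cases. Finally,
$|\lambda-\lambda'|$ is bounded below because $\omega_m(t)\ge\log(1/t)-1/2$ for
$t\le1/2$.
\end{proof}

By the \emph{jet} of a function at $\lambda$ we mean its first $m_\lambda$ Taylor
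coefficients there. We use the notation $\|\cdot\|_p$ also for non-holomorphic
functions.

\begin{lemma}\label{lemjet}
If $w$ is holomorphic in $B_\lambda$, there is $f_\lambda\in\F^p$ with the same jet
at $\lambda$ and with $\|f_\lambda\|_p\le C(p,a,\delta)\|w\chi_{B_\lambda}\|_p$.
\end{lemma}

\begin{proof}
We may assume that $\lambda=0$, and we drop the subscript. Let $f$ be the Taylor
polynomial of $w$ of degree $m-1$, and let $M_p(\cdot,t)$ denote the $L^p$ mean
over $|z|=t$. By M.~Riesz's theorem, $M_p(f,t)\lesssim M_p(w,t)$ for $t<\rho$. This
takes care of the integral over $B$. For $\rho-\delta/2<s<\rho\le t$ we have
$M_p(f,t)\le(t/s)^mM_p(f,s)$, and so by \eqref{omega}
\begin{align*}
M_p(f,t)e^{-t^2/2}&\le e^{\omega_m(s)-\omega_m(t)}M_p(f,s)e^{-s^2/2}\\
&\lesssim e^{-(t-r)^2/2}M_p(w,s)e^{-s^2/2}.
\end{align*}
Raise this to the power $p$, integrate against $t\,dt$, and average over $s$,
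using that $s\asymp r$.
\end{proof}

\subsection{The $\db$ operator on $E$}
Let $G$ be an entire function with zero divisor $X$, and set
\[
v=\sum_\lambda v_\lambda,\qquad \phi=\frac{|z|^2}2-\log|G|+v .
\]
Then $\Delta\phi=2(1-\nu)$ is bounded, and $|G|e^{-|z|^2/2}=e^{v-\phi}$. By
\eqref{omega}, $v$ is bounded on $E$.

Let $\psi$ be either $\phi$ or $-\phi$. On every disc of radius $R$ there is a
holomorphic function $H$ with
\begin{equation}\label{gauge}
|\psi-\re H|+|\nabla(\psi-\re H)|\le C(R);
\end{equation}
it is obtained by subtracting from $\psi$ the logarithmic potential of the
restriction of $\Delta\psi$ to the disc. Since $\psi$ is harmonic in $B^*_\lambda$
for large $\lambda$, on every $B_\lambda^*$ there is a holomorphic $H_\lambda$ with
$|\psi-\re H_\lambda|\lesssim1$. We also fix smooth functions $\tau_\lambda$,
supported in $B^*_\lambda$ and equal to $1$ on
$D(\lambda,\rho_\lambda+2\delta/3)$, with $0\le\tau_\lambda\le1$ and
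$|\nabla\tau_\lambda|\lesssim1$.

Let $L^p_\psi$ be the space of functions on $E$ with finite norm
$\|g\|_{p,\psi}=\|ge^{-\psi}\|_{L^p(E)}$. Let $\cD^p_\psi$ be the set of
$u\in L^p_{\rm loc}(\C)$ such that the distribution $\db u$ is a function vanishing
outside $E$ and
\[
\gn u:=\|u\|_{p,\psi}+\|\db u\|_{p,\psi}<\infty .
\]
Such a function $u$ is holomorphic in each core, and we put
$u_\lambda=ue^{-H_\lambda}$. The norm in $H^p(B_\lambda)$ is taken with respect to
arc length.

\begin{lemma}\label{lemtrace}
For $u\in\cD^p_\psi$ we have
$\sum_\lambda\|u_\lambda\|^p_{H^p(B_\lambda)}\lesssim\gn u^p$. If $R\ge1$ and $A$
is either a disc of radius $R$ or the $R$-neighbourhood of $E$, then
\begin{equation}\label{nbhd}
\int_A|u|^pe^{-p\psi}\,dm\lesssim R\,\gn u^p .
\end{equation}
\end{lemma}

\begin{proof}
In $B_\lambda$ we have $u_\lambda=\cC\gamma$, where
$\gamma=\db(\tau_\lambda u_\lambda)$ is supported in the collar. Thus $u_\lambda$ is
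an integral, over $\rho_\lambda<t<\rho_\lambda+\delta$, of Cauchy integrals along
the circles $|z-\lambda|=t$. M.~Riesz's theorem gives
$\|u_\lambda\|_{H^p(B_\lambda)}\lesssim\|\gamma\|_{L^p(\C)}$, and the first
assertion follows by summation. The second follows from the first, because
$A\cap B_\lambda$ lies in an annulus of width $2R$ centred at $\lambda$.
\end{proof}

In particular, $u\in\cD^p_\psi$ is determined by its restriction to $E$, and $\db$
with domain $\cD^p_\psi$ is a closed, densely defined operator in $L^p_\psi$. We
say that $(L_{p,\psi})$ holds if this operator is bounded below:
\begin{equation}\tag{$L_{p,\psi}$}
\|u\|_{p,\psi}\lesssim\|\db u\|_{p,\psi},\qquad u\in\cD^p_\psi .
\end{equation}

\begin{lemma}\label{lemdual}
The estimate $(L_{p,\psi})$ holds if and only if $\db$ maps $\cD^{p'}_{-\psi}$ onto
$L^{p'}_{-\psi}$.
\end{lemma}

\begin{proof}
By the closed range theorem it suffices to show that, for the pairing
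$\int_Euw\,dm$, the adjoint of $\db$ on $\cD^p_\psi$ is $-\db$ on
$\cD^{p'}_{-\psi}$.

Let $u\in\cD^p_\psi$ and $w\in\cD^{p'}_{-\psi}$. Testing
$\db(uw)=u\db w+w\db u$ against a cut-off function at scale $R$, we get
\[
\Bigl|\int_E(u\db w+w\db u)\,dm\Bigr|\lesssim
\limsup_{R\to\infty}\frac1R\int_{R<|z|<2R}|uw|\,dm .
\]
On the right, the contribution of $E$ tends to $0$. That of $B_\lambda$ is
$\lesssim\|u_\lambda\|_{H^p}\|w_\lambda\|_{H^{p'}}$, which is summable over
$\lambda$, and it vanishes for large $R$. So the limit is $0$.

Conversely, let $w,g\in L^{p'}_{-\psi}$ satisfy
$\int_Ew\db u\,dm=-\int_Egu\,dm$ for all $u\in\cD^p_\psi$. Then $\db w=g$ in the
interior of $E$. Taking $u=\tau_\lambda z^k$, we see that
$\gamma=(w\db\tau_\lambda+g\tau_\lambda)\chi_E$ annihilates the polynomials, so
that $\cC\gamma=0$ outside $B_\lambda^*$. The function $\cC\gamma-\tau_\lambda w$ is
holomorphic outside $\overline{B_\lambda}$, and therefore vanishes there. Setting
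$w=\cC\gamma$ in $B_\lambda$, for each $\lambda$, we extend $w$ to an element of
$\cD^{p'}_{-\psi}$ with $\db w=g$.
\end{proof}

\subsection{Reduction of the main theorems}

\begin{proposition}\label{propred}
A separated divisor is sampling for $\F^p$ if and only if $(L_{p,\phi})$ holds. It
is interpolating for $\F^p$ if and only if $(L_{p',-\phi})$ holds.
\end{proposition}

\begin{proof}
By \eqref{omega} and Lemma~\ref{lemtrace},
\[
\|u\|_{p,\phi}\lesssim\|Gu\|_p\lesssim\gn u,\qquad u\in\cD^p_\phi .
\]
Consider triples $(g,w,(f_\lambda))$, where $g\in L^p_\phi$ is extended by zero,
$\db w=Gg$, $\|w\|_p<\infty$, and $f_\lambda\in\F^p$ has the same jet at $\lambda$
as $w$. For such a triple, the formula
\[
f=w-Gu
\]
is a bijection between the solutions $u\in\cD^p_\phi$ of $\db u=g$ and the
functions $f\in\F^p$ with $f-f_\lambda\in N_\lambda^p$ for all $\lambda$. Triples
can be produced in two ways.

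(i) Given $g$, put
\[
w(z)=\frac1\pi\int\frac{e^{\bar\zeta(z-\zeta)}}{z-\zeta}\,G(\zeta)g(\zeta)\,dm(\zeta).
\]
Then $|w|e^{-|z|^2/2}$ is bounded by the convolution of $|Gg|e^{-|z|^2/2}$ with the
integrable function $e^{-|z|^2/2}/|z|$. Taking $f_\lambda$ from Lemma~\ref{lemjet},
we get $\|w\|_p^p+\sum\|f_\lambda\|_p^p\lesssim\|g\|^p_{p,\phi}$.

(ii) Given $(f_\lambda)$, put $w=\sum\tau_\lambda f_\lambda$ and $g=\db w/G$. Then
$\|w\|_p^p+\|g\|_{p,\phi}^p\lesssim\sum\|f_\lambda\|_p^p$.

It follows that $X$ is interpolating if and only if $\db$ maps $\cD^p_\phi$ onto
$L^p_\phi$. By Lemma~\ref{lemdual} this is $(L_{p',-\phi})$.

Suppose that $X$ is sampling, let $u\in\cD^p_\phi$, and apply (i) to $g=\db u$.
The sampling inequality gives $\|w-Gu\|_p\lesssim\|g\|_{p,\phi}$, whence
$(L_{p,\phi})$. Conversely, assume $(L_{p,\phi})$ and let $f\in\F^p$. Apply (ii) to
representatives $f_\lambda$ of $f+N^p_\lambda$ of nearly minimal norm. Then
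$\|f\|_p^p=\|w-Gu\|^p_p\lesssim\sum\|f\|^p_{\F^p/N_\lambda^p}$. The opposite
inequality always holds, by Lemma~\ref{lemjet}.
\end{proof}

By Jensen's formula,
\[
J_\psi(z,R):=\frac1{2\pi}\int_0^{2\pi}\psi(z+Re^{it})\,dt-\psi(z)
=\frac1{2\pi}\av{\Delta\psi}_{z,R}.
\]
In view of Lemmas~\ref{lemarea}, \ref{lemsep} and Proposition~\ref{propred},
Theorem~\ref{thm-p} is a consequence of the following statement.

\begin{theorem}\label{thm-dbar}
Let $X$ be separated, and let $(\psi,\theta)$ be $(\phi,\vartheta)$ or
$(-\phi,-\vartheta)$. Then $(L_{p,\psi})$ holds if and only if there are $c,C>0$
with
\begin{equation}\label{J}
J_\psi(z,R)\le-c\av{\chi_E}_{z,R}+CR,\qquad z\in\C,\ R>0,
\end{equation}
and $\theta$ satisfies $(T_p)$ uniformly on long necks.
\end{theorem}

Theorems~\ref{thm-int} and \ref{thm-samp} then follow by the classical argument of
\cite{HS}.

\begin{lemma}\label{nehari}
Conditions $(T_2)$ and \eqref{HS} are equivalent, and each of the constants $M$,
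$\kappa$ can be chosen to depend only on the other.
\end{lemma}

\begin{proof}
The sum of the squares of the three norms on the right of $(T_2)$ is
$\|f_+\|_{L^2}^2+\|f_-\|_{L^2}^2-2\re\int_If_+\overline{f_-}e^{-i\theta}dx$. Thus
$(T_2)$ means that, for some $\kappa>0$,
\[
\Bigl|\int_If_+\overline{f_-}e^{-i\theta}dx\Bigr|\le
(1-\kappa)\|f_+\|_{L^2}\|f_-\|_{L^2}.
\]
By factorization in $H^1_+$ and duality, this says that
$\|\chi_Ie^{-i\theta}-h\|_\infty\le1-\kappa$ for some $h\in H_+^\infty$. In that
case $h/2$ satisfies \eqref{HS} with constant $\kappa/2$. Conversely, if $h$
satisfies \eqref{HS} with $\kappa\le1/2$, then
$\|\chi_Ie^{-i\theta}-\kappa h\|_\infty^2\le1-\kappa^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm-dbar}: the area condition}\label{secarea}

\subsection{Necessary condition}
Assume $(L_{p,\psi})$, and put $q=p'$. By Lemma~\ref{lemdual} and the open mapping
theorem, there is $M$ such that every $g\in L^q_{-\psi}$ can be written as
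\begin{equation}\label{solve}
g=\db u,\qquad u\in\cD^q_{-\psi},\qquad\|u\|_{q,-\psi}\le M\|g\|_{q,-\psi}.
\end{equation}
We use this to construct two kinds of entire functions. Note that, by
\eqref{gauge}, every entire function $h$ satisfies
\begin{equation}\label{mean}
|h(z)|^qe^{q\psi(z)}\lesssim\int_{D(z,1)}|h|^qe^{q\psi}\,dm .
\end{equation}

\begin{lemma}\label{lemone}
For every $\zeta\in\C$ there is an entire function $h$ with
$|h(\zeta)|e^{\psi(\zeta)}\asymp1$ and $|h(z)|e^{\psi(z)}\lesssim1+|z-\zeta|$.
\end{lemma}

\begin{proof}
If $|\zeta-\lambda|<\rho_\lambda+\delta/3$ for some $\lambda$, let
$\tau=\tau_\lambda$ and $H=H_\lambda$. Otherwise $D(\zeta,\delta/3)\subset E$. In
that case let $\tau$ be a cut-off function supported in this disc and equal to $1$
on $D(\zeta,\delta/6)$, and take $H$ from \eqref{gauge}. In both cases the support
of $\db\tau$ lies in $E\setminus D(\zeta,\delta/6)$ and meets $D(\zeta,t)$ in area
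$O(t)$. As $q>1$, the function $g=e^{-H}\db\tau/(z-\zeta)$ has bounded norm in
$L^q_{-\psi}$. With $u$ from \eqref{solve}, put $h=\tau e^{-H}-(z-\zeta)u$. This
function is entire, $h(\zeta)=e^{-H(\zeta)}$, and the upper bound follows from
\eqref{nbhd} and \eqref{mean}.
\end{proof}

The next lemma is the source of the strict inequality.

\begin{lemma}\label{lemcomm}
For every $R\ge1$ there is $c>0$ with the following property. If
$|E\cap D(\zeta,R)|\ge200MR$, then there is an entire function $h$, vanishing at
$\zeta$ to order at least $4$, such that
\[
|h(z)|e^{\psi(z)}\le1+|z-\zeta|\quad(z\in\C),\qquad
\int_{D(\zeta,1)}|h|^4e^{4\psi}\,dm\ge c .
\]
\end{lemma}

\begin{proof}
Suppose that the assertion fails at $\zeta_n$ with $c=1/n$. Let $U=D(2R)$, and let
$H_n$ be given by \eqref{gauge} for $\psi(\zeta_n+\cdot)$ on $U$. Passing to a
subsequence, we may assume that $\psi(\zeta_n+\cdot)-\re H_n\to\psi_\infty$
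uniformly on $U$. Since a bounded number of cores meet $D(\zeta_n,R)$, we may also
assume that the sets $E_n=(E-\zeta_n)\cap D(R)$ converge in measure to a set
$\Omega$. Then $|\Omega|\ge200MR$. Let $Y=L^q(\Omega,e^{q\psi_\infty}dm)$.

Fix a free ultrafilter on $\mathbb N$. If the functions
$u_n(\zeta_n+\cdot)e^{-H_n}$ are bounded in $L^q(U)$, denote by $\Lim u_n$ their
weak limit along the ultrafilter. Let $V$ be the linear space of all $\Lim h_n$,
where $h_n$ are entire and
\[
\sup_n\,\sup_z\,\frac{|h_n(z)|e^{\psi(z)}}{1+|z-\zeta_n|}<\infty .
\]
The elements of $V$ are holomorphic in $U$, so $V$ embeds in $Y$ by restriction.
We claim that $\dim V\le4$. Given five such sequences, choose for each $n$ a linear
combination, with a unit vector of coefficients, which vanishes at $\zeta_n$ to
order $4$. By our assumption, the limit of these combinations vanishes on $D(1)$,
and hence on $U$. Since the coefficients converge along the ultrafilter to a unit
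vector, the five limits are linearly dependent.

For $g\in Y$, extended by zero, define $g_n$ by
$g_n(\zeta_n+\cdot)=\chi_{E_n}ge^{H_n}$. Then $\|g_n\|_{q,-\psi}\to\|g\|_Y$. Let
$\cU(g)$ be the set of all $\Lim u_n$, where $(u_n)$ is bounded in $\cD^q_{-\psi}$
and $\db u_n=g_n$. The set of pairs $(g,u)$ with $u\in\cU(g)$ is a linear space,
and every $u\in\cU(g)$ satisfies $\db u=g$ in $U$. By \eqref{solve} and
\eqref{nbhd}, some $u\in\cU(g)$ satisfies $\|u\|_Y\le M\|g\|_Y$ and
$\|u\|_{L^q(U)}\lesssim\|g\|_Y$. If $\db u_n=g_n$ and $\db u_n'=(z-\zeta_n)g_n$,
then $(z-\zeta_n)u_n-u_n'$ is entire. Therefore \eqref{nbhd} and \eqref{mean} give
\[
\cU(0)\subset V,\qquad z\,\cU(g)-\cU(zg)\subset V .
\]

Since $\dim\cU(0)\le4$, there is a projection $\Pi$ of $Y$ onto $\cU(0)$ of norm
at most $4$. Put $Sg=u-\Pi u$, where $u\in\cU(g)$. This does not depend on the
choice of $u$. The map $S$ is linear, $Sg\in\cU(g)$, and $\|S\|_{Y\to Y}\le5M$.
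Hence the commutator $zS-Sz$ has rank at most $4$ and norm at most $10MR$ on $Y$.
Its trace is thus at most $40MR$ in modulus.

On the other hand, $S_0=S-\cC$ maps $Y$ boundedly into the holomorphic functions
in $L^q(U)$. As $\Omega\subset D(R)$, the Taylor expansion at $0$ shows that $S_0$
is a nuclear operator on $Y$. The trace of nuclear operators on an $L^q$ space is
well defined, and $zS_0-S_0z$ has trace zero. Finally,
\[
z\,\cC g-\cC(zg)=\frac1\pi\int_\Omega g\,dm ,
\]
and this operator of rank one has trace $|\Omega|/\pi$. We conclude that
$|\Omega|\le40\pi MR<200MR$, a contradiction.
\end{proof}

We can now prove \eqref{J}. It is trivial for $R\le1$, so fix $z\in\C$ and $R>1$.
Take $E'$ and $R_0$ from Lemma~\ref{lemthick} with $K=200M$, and let $(\zeta_j)$ be
a maximal $1$-separated subset of $E'$. Apply Lemma~\ref{lemcomm} at $\zeta_j$ with
radius $R_0$, and divide the resulting function by $(w-\zeta_j)^4$. By
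\eqref{gauge} and the maximum principle, we obtain entire functions $h_j$ with
\[
|h_j(w)|e^{\psi(w)}\lesssim(1+|w-\zeta_j|)^{-3},\qquad
\int_{D(\zeta_j,1)}|h_j|^4e^{4\psi}\,dm\gtrsim1 .
\]
Let $h$ be given by Lemma~\ref{lemone} at $z$, and consider the subharmonic
function
\[
\Psi(w)=\frac12\log\Bigl(\frac{|h(w)|^2}{R^2}
+\sum_j\bigl(1+|w-\zeta_j|^2\bigr)|h_j(w)|^2\Bigr).
\]
We have $\Psi\le-\psi+C$ on $\overline{D(z,R)}$ and $\Psi(z)\ge-\psi(z)-\log R-C$.
For holomorphic functions $F_i$,
\[
\Delta\log\sum_i|F_i|^2\ge
\frac{4\sum_{i<k}|F_iF_k'-F_kF_i'|^2}{\bigl(\sum_i|F_i|^2\bigr)^2},
\]
with equality away from their common zeros. Keeping only the pairs $h_j$,
$(w-\zeta_j)h_j$, we get $\Delta\Psi\gtrsim\sum_j|h_j|^4e^{4\psi}$ in $D(z,R)$. So
for $2<t\le R$ the mass of $\Delta\Psi$ in $D(z,t)$ is
$\gtrsim|E'\cap D(z,t-2)|$. By Lemma~\ref{lemthick}(b), this mass is at least
$c|E\cap D(z,t)|-Ct$ for all $t\le R$. Jensen's formula now gives
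\[
-J_\psi(z,R)\ge J_\Psi(z,R)-\log R-C\ge c'\av{\chi_E}_{z,R}-C'R .\qquad\qed
\]

\subsection{An estimate away from the necks}

\begin{lemma}\label{lembulk}
Let $Z$ be a measurable set on which $\dist(\cdot,E)$ is bounded. Suppose that
there are $c,t_0>0$ such that $J_\psi(z,t)\le-ct$ for $z\in Z$ and $t\ge t_0$. Then
for every $\eta>0$
\[
\int_Z|u|^pe^{-p\psi}\,dm\le\eta\gn u^p+C_\eta\|\db u\|^p_{p,\psi},\qquad
u\in\cD^p_\psi .
\]
\end{lemma}

\begin{proof}
Let $R$ be large, and let $k$ be the convolution of $|\db u|e^{-\psi}$ with
$\chi_{D(4R)}/|z|$. Then $\|k\|_{L^p(\C)}\le C_R\|\db u\|_{p,\psi}$. For $z\in Z$
take $H$ from \eqref{gauge} on $U=D(z,2R)$, and write $u=u_0+u_1$ with
$u_1=e^H\cC(\chi_Ue^{-H}\db u)$. In $U$ the function $u_0$ is holomorphic, and
$|u_1|e^{-\psi}\le C_Rk$. For $R<t<2R$, the subharmonicity of $\log|u_0|$ gives
\[
\log|u_0(z)|-\psi(z)\le J_\psi(z,t)
+\frac1{2\pi}\int_0^{2\pi}\bigl(\log|u_0|-\psi\bigr)(z+te^{is})\,ds .
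\]
Multiply by $p$, exponentiate, and average over $t$. For almost every $z\in Z$ we
obtain
\[
|u(z)|^pe^{-p\psi(z)}\lesssim\frac{e^{-pcR}}{R^2}\int_U|u|^pe^{-p\psi}\,dm
+C_R\Bigl(k(z)^p+\int_Uk^p\,dm\Bigr).
\]
Integrate over $Z$. By \eqref{nbhd}, the first term contributes
$\lesssim Re^{-pcR}\gn u^p$, and it remains to choose $R$ large.
\end{proof}

In Section~\ref{secPW} we shall need the following consequence, which for $p=2$ is
\cite[Theorem~1.3(b)]{BHKM}.

\begin{corollary}\label{cordisj}
If the discs $D(\lambda,r_\lambda+\eps)$ are disjoint for some $\eps>0$, then $X$ is
interpolating for $\F^p$, $1<p<\infty$.
\end{corollary}

\begin{proof}
The divisor is separated and $\nu\le1$. Every point of $E$ is at bounded distance
from the set $\C\setminus\bigcup D(\lambda,r_\lambda+\eps/2)$. This set is connected
and unbounded, and $\nu=0$ on its $\eps/2$-neighbourhood. Hence
$J_{-\phi}(z,t)\le-ct$ for $z\in E$ and large $t$. Lemma~\ref{lembulk} with $Z=E$
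gives $(L_{p',-\phi})$.
\end{proof}

\section{Proof of Theorem~\ref{thm-dbar}: the necks}\label{secneck}

\subsection{Three lemmas}
We consider necks of a fixed order $W$ and of length $\ell\ge\ell_0$, where
$\ell_0$ is large. Each neck is viewed in its own coordinates. Unless otherwise
indicated, constants may depend on $W$ but not on $\ell_0$. For a function $F$ and
an interval $I$, write $\|F\|_{I,y}=\|F(\cdot+iy)\|_{L^p(I)}$. Put
\[
[u]_Q=\sup_{|y|<\ell}\|ue^{-\psi}\|_{(-\ell,\ell),y}.
\]

\begin{lemma}\label{lemlines}
For $u\in\cD^p_\psi$ we have $\sum_Q[u]_Q^p\lesssim\gn u^p$.
\end{lemma}

\begin{proof}
By the Calder\'on--Zygmund inequality, $u$ is locally in $W^{1,p}$. The trace
theorem at unit scale and \eqref{gauge} give, for $|y|\le b$,
\[
\|ue^{-\psi}\|^p_{(-\ell,\ell),y}\lesssim
\int_{2Q\cap\{|y|<b+1\}}\bigl(|u|^p+|\db u|^p\bigr)e^{-p\psi}\,dm .
\]
These sets are disjoint and lie within distance $2b+1$ of $E$, so \eqref{nbhd}
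applies. A horizontal segment of $Q$ with $|y|>b$ lies in one of the two cores.
The radial projection maps it, with bounded distortion, onto an arc of the
boundary of that core contained in $2Q$. Since the squares $2Q$ are disjoint, the
radial maximal theorem in $H^p(B_\lambda)$ and Lemma~\ref{lemtrace} complete the
proof.
\end{proof}

\begin{lemma}\label{lemphase}
There is a function $\Phi$, holomorphic in $Q\setminus\R$ and with continuous
boundary values $\Phi_\pm$ from above and from below, such that
$|\psi-\re\Phi|\lesssim1$ in $Q$ and $\Phi_--\Phi_+=i\theta$ on $(-\ell,\ell)$.
\end{lemma}

\begin{proof}
In $Q$ we have $\psi=\re H+\frac1{2\pi}\int_Q\log|z-w|\,\Delta\psi(w)\,dm(w)$ with
$H$ holomorphic. By \eqref{strip}, $\Delta\psi=0$ in $Q$ for $|y|>b$. By
definition, $\theta'(t)=\int_{-\ell}^\ell\Delta\psi(t+is)\,ds$. Since
\[
\int_\R\Bigl|\log\frac{|z-t-is|}{|z-t|}\Bigr|\,dt
=\pi\bigl||y-s|-|y|\bigr|\le\pi|s|,
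\]
the function $\psi$ differs by a bounded amount from the real part of
\[
H(z)+\frac1{2\pi}\int_{-\ell}^\ell\log(z-t)\,\theta'(t)\,dt ,
\]
where we take the principal branch. The upper boundary value of this function
exceeds the lower one by $i(\theta(\ell)-\theta(x))$. We obtain $\Phi$ by
subtracting $i\theta(\ell)$ in the upper half of $Q$.
\end{proof}

\begin{lemma}\label{lemtwo}
For every $\eta>0$ there is $C_\eta$ such that, for all $\ell>0$ and all $F$
holomorphic in $(-\ell,\ell)\times(0,\ell/2)$,
\[
\frac1\ell\int_0^{\ell/2}\|F\|_{(-\ell/2,\ell/2),y}\,dy\le
\eta\sup_y\|F\|_{(-\ell,\ell),y}+C_\eta\liminf_{y\to0}\|F\|_{(\ell/3,\ell/2),y}.
\]
\end{lemma}

\begin{proof}
We may take $\ell=1$. If the lemma fails, there are functions $F_n$ for which the
supremum is $1$, the lower limit tends to $0$, and the left side is at least
$\eta$. A subsequence converges locally uniformly to some $F$. Let $\tau$ be a test
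function on $(1/3,1/2)$. By the Cauchy--Riemann equations,
$\int F_n(x+iy)\tau(x)\,dx$ is Lipschitz in $y$ with constant $\|\tau'\|_{L^{p'}}$.
Hence $|\int F(x+iy)\tau(x)\,dx|\le y\|\tau'\|_{L^{p'}}$. Thus $F$ has zero boundary
values on $(1/3,1/2)$ in the sense of distributions, and its extension by zero
across this interval is holomorphic. So $F=0$, and by dominated convergence the
left side tends to $0$, a contradiction.
\end{proof}

Below, $\tau$ is a cut-off function which is supported in $\frac12Q$, equals $1$ on
$\frac13Q$, and satisfies $0\le\tau\le1$ and $|\nabla\tau|\lesssim1/\ell$. We also
write
\[
A(F)=\frac1\ell\int_{-\ell/2}^{\ell/2}\|F\|_{(-\ell/2,\ell/2),y}\,dy .
\]

\subsection{Necessary condition}
Assume $(L_{p,\psi})$. A long neck of order $W$ is also a neck of order $4W$, with
four times the length, and the two phases agree on the smaller interval. As $W$ is
arbitrary, it is enough to prove $(T_p)$ on $I=(-\ell/4,\ell/4)$.

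Let $\|f_+\|_{L^p(\R)}+\|f_-\|_{L^p(\R)}=1$, and let $d$ be the sum of the three
norms on the right of $(T_p)$. We must show that $d\gtrsim1$. Note that
$\|f_+-e^{i\theta}f_-\|_{L^p(-\ell,\ell)}\le d$. Let $f$ be equal to $f_+$ in the
upper half-plane and to $f_-$ in the lower one.

Given $g\in L^{p'}_{-\psi}$ of norm $1$, let $u$ be as in \eqref{solve}. Stokes'
formula in the two halves of $Q$ gives
\[
\int_E\tau fe^\Phi g\,dm=-\int ufe^\Phi\,\db\tau\,dm
-\frac i2\int_\R u\tau e^{\Phi_+}\bigl(f_+-e^{i\theta}f_-\bigr)\,dx .
\]
By Lemma~\ref{lemlines} for $(p',-\psi)$ and Lemma~\ref{lemphase}, the function
$ue^\Phi$ has bounded $L^{p'}$ norms on the horizontal segments of $Q$. Taking the
supremum over $g$, we find
\begin{equation}\label{onE}
\|f\|_{L^p(E\cap\frac13Q)}\lesssim A(f)+d .
\end{equation}

Next we pass from $E$ to the real axis. For an integer $k$ with $|k|\le\ell/4+1$,
let $U_k=D(k,b+3)$, take $H$ from \eqref{gauge} on $U_k$, and put
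$F=fe^{\Phi-H}$. Then $|F|\asymp|f|$, and the jump $j$ of $F$ across $\R$ satisfies
$|j|\asymp|f_+-e^{i\theta}f_-|$. Write $F=F_0+F_1$, where $F_1$ is the Cauchy
integral of $j$ over $U_k\cap\R$. The $L^p$ norms of $F_1$ on horizontal lines are
$\lesssim\|j\|_{L^p(U_k\cap\R)}$, and $F_0$ is holomorphic in $U_k$. The set
$E\cap D(k,b+2)$ contains a disc of radius $\delta/2$, lying in a collar. So by
normal families, for every $\eta>0$,
\[
\sup_{D(k,1)}|F_0|\le\eta\|F_0\|_{L^p(U_k)}+C_\eta\|F_0\|_{L^p(E\cap U_k)} .
\]
It follows that $\|f_\pm\|_{L^p(k-1,k+1)}$ is at most
\[
C\eta\|f\|_{L^p(U_k)}+C_\eta\bigl(\|f\|_{L^p(E\cap U_k)}
+\|f_+-e^{i\theta}f_-\|_{L^p(U_k\cap\R)}\bigr).
\]
Summing the $p$-th powers over $k$ and using \eqref{onE}, we obtain
\[
1\le d+\|f_+\|_{L^p(I)}+\|f_-\|_{L^p(I)}\le C\eta+C_\eta\bigl(A(f)+d\bigr).
\]
Taking $\eta$ small, we get $A(f)+d\gtrsim1$. Finally, $(\ell/3,\ell/2)$ is disjoint
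from $I$, so Lemma~\ref{lemtwo} gives $A(f)\le\eta'+C_{\eta'}d$ for every
$\eta'>0$. Hence $d\gtrsim1$. \qed

\subsection{Sufficient condition}
Assume \eqref{J} and the condition on the necks. Put $K=5(C+1)/c$, with $c,C$ as in
\eqref{J}, and take $W$ from Lemma~\ref{lemthick}. Let $\ell_0$ be large, and let
$Z$ be the $(2b+2)$-neighbourhood of $E'(W,\ell_0)$. For $z\in Z$ and large $t$ we
have $\av{\chi_E}_{z,t}\ge|E\cap D(z,t/2)|\log2\ge Kt/5$, and so
$J_\psi(z,t)\le-t$. Thus Lemma~\ref{lembulk} applies to $Z$.

Let $u\in\cD^p_\psi$, and fix a neck. Put
\[
F=ue^{-\Phi},\qquad \gamma=e^{-\Phi}\db(\tau u),\qquad
d=\int_\R\|\gamma\|_{\R,y}\,dy .
\]
By M.~Riesz's theorem, $\|\cC\gamma\|_{\R,y}\lesssim d$ for all $y$. The
restrictions $f_\pm$ of $\tau F-\cC\gamma$ to the two half-planes are holomorphic,
and they belong to $H^p_\pm$. By Lemma~\ref{lemphase}, $F_+=e^{i\theta}F_-$.
Therefore $f_+-e^{i\theta}f_-=(e^{i\theta}-1)\cC\gamma$ on $(-\ell,\ell)$, while
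$f_\pm=-\cC\gamma$ on the rest of $\R$. Condition $(T_p)$ gives
$\|f_\pm\|_{L^p(\R)}\lesssim d$, and hence $\|\tau F\|_{\R,y}\lesssim d$ for all
$y\ne0$. Since $E\cap Q$ lies in the strip $|y|\le b$, we conclude that
\begin{equation}\label{neckest}
\|ue^{-\psi}\|_{L^p(E\cap\frac14Q)}\lesssim d
\lesssim\|e^{-\psi}\db u\|_{L^p(Q)}+A(F).
\end{equation}

The rectangle $\{\ell/3<x<\ell/2,\ |y|<b+1\}$ is contained in $Z$. Indeed, each of
its vertical segments joins the two cores, and so contains a point of
$E\cap Q\setminus\frac14Q\subset E'$. Apply Lemma~\ref{lemtwo} to $F(\cdot+is)$ and
average over $b<s<b+1$, and argue in the same way in the lower half-plane. The
strip $|y|<b+1$ contributes $O([u]_Q/\ell)$ to $A(F)$. Thus, for every $\eta>0$,
\[
A(F)\lesssim(\eta+1/\ell_0)[u]_Q+C_\eta\|ue^{-\psi}\|_{L^p(Z\cap Q)} .
\]
Insert this in \eqref{neckest}, sum the $p$-th powers over the necks, and add the
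integral over $E'\subset Z$. By Lemma~\ref{lemlines},
\[
\gn u\le C\|\db u\|_{p,\psi}+C(\eta+1/\ell_0)\gn u+C_\eta\|ue^{-\psi}\|_{L^p(Z)},
\]
where $C$ depends neither on $\eta$ nor on $\ell_0$. Fix these two parameters so
that $C(\eta+1/\ell_0)\le1/3$. By Lemma~\ref{lembulk}, the last term is at most
$\frac13\gn u+C'\|\db u\|_{p,\psi}$. This proves $(L_{p,\psi})$, and completes the
proofs of Theorems~\ref{thm-dbar} and \ref{thm-int}--\ref{thm-p}. \qed

\section{Proof of Theorem~\ref{thm-PW}}\label{secPW}

Let $Y_m$ be the divisor formed by the two points $\pm i(\sqrt m+\pi/2)$, each of
multiplicity $m$. Given integers $m_n\to\infty$, let $X_n$ consist of $Y_{m_n}$ and
the simple points $\Sigma_n=\Sigma\cap[-n,n]$. Let $U_n$ be a disc containing the
$1$-neighbourhoods of all the critical discs of $X_n$. Choose real numbers $t_n$
such that the discs $U_n+t_n$ are disjoint, and set
\[
X=\bigcup_n(X_n+t_n).
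\]
This divisor is separated, with $a$ and $\delta$ depending only on $\Sigma$. It
satisfies \eqref{areaI}, since $\nu_{1/2}\le1$ outside the strip $|y|\le2$. We
prove two statements, which together give part (a):
\begin{itemize}
\item[(i)] for any choice of $m_n$ and $U_n$, and any $q\in(1,\infty)$, if $X$ is
interpolating for $\F^q$, then $\Sigma$ is interpolating for $PW^q$;
\item[(ii)] if $\Sigma$ is interpolating for $PW^p$, and $m_n$ and then $U_n$ are
chosen large enough, then $X$ is interpolating for $\F^p$.
\end{itemize}
Note that $f=e^{z^2/2}F$ satisfies $|f|e^{-|z|^2/2}=|F|e^{-y^2}$. The norm of a
family of data will mean the $\ell^p$ norm of its quotient norms.

\subsection{Necessary condition}
We prove (i). Let $(c_s)\in\ell^q(\Sigma)$. There is a bounded sequence
$f_n=e^{z^2/2}F_n$ in $\F^q$ such that $f_n$ vanishes on $Y_{m_n}$ and $F_n(s)=c_s$
for $s\in\Sigma_n$. Let $F$ be a locally uniform limit of a subsequence of $(F_n)$.
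We have $\omega_m(\sqrt m-t)\to t^2$ as $m\to\infty$. So the first estimate in the
proof of Lemma~\ref{lemsep} gives
\[
|F(z)|\lesssim\exp\bigl(y^2-(|y|-\pi/2)_+^2\bigr)\lesssim e^{\pi|y|}.
\]
By Fatou's lemma $|F|^q$ is integrable over the strip $|y|<1$, and hence over $\R$.
Thus $F\in PW^q$, and $F(s)=c_s$ for all $s\in\Sigma$.

\subsection{Sufficient condition}
We prove (ii). If $F\in PW^p$ has type $\sigma$, then
$\|F\|_{\R,y}\le e^{\sigma|y|}\|F\|_{L^p(\R)}$ by the Plancherel--P\'olya inequality.
In particular $\|e^{z^2/2}F\|_p\lesssim\|F\|_{L^p(\R)}$. We claim that if
$\sigma<\pi$, then the data of $e^{z^2/2}F$ on $Y_m$ tend to $0$ in norm as
$m\to\infty$. By symmetry it suffices to consider $\lambda=i(\sqrt m+\pi/2)$. The
function $P_m(z)=(1-z/\lambda)^me^{\bar\lambda z}$ tends pointwise to
$e^{z^2/2-i\pi z}$, and
\[
|P_m(z)|e^{-|z|^2/2}=e^{\omega_m(|\lambda|)-\omega_m(|z-\lambda|)}\le e^{\pi^2/4}.
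\]
The function $w=(e^{z^2/2}-P_me^{i\pi z})F$ has the same jet at $\lambda$ as
$e^{z^2/2}F$, and tends to $0$ pointwise. In the upper half-plane
$|w|e^{-|z|^2/2}\lesssim|F|e^{-\pi y}$, which is in $L^p$. So
$\|w\chi_{B_\lambda}\|_p\to0$, and the claim follows from Lemma~\ref{lemjet}.

The divisors $Y_m$ are interpolating with a uniform constant. This follows from
Corollary~\ref{cordisj}, applied to a union of distant translates of all of them.
Consider data of norm $1$ on $X_n$, and interpolate them first on $Y_{m_n}$. The
remaining data on $\Sigma_n$ lie in a ball of $\ell^p(\Sigma_n)$ whose radius does
not depend on $n$ or $m_n$. By dilation, functions of type less than $\pi$ are dense
in $PW^p$. So this ball is approximated, to any fixed accuracy, by the restrictions
of finitely many such functions, whose norms are bounded independently of $n$. Now
take $m_n$ so large that the claim applies to these functions. By compactness of
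the unit sphere of data on $X_n$, we obtain a finite set
$\mathcal K_n\subset\F^p$ with the following properties. Its elements have norm at
most $M$, where $M$ does not depend on $n$, and any data of norm $1$ on $X_n$ are
interpolated by one of them with an error at most $1/3$.

Choose $U_n$ so large that $\|f\chi_{\C\setminus U_n}\|_p\le\eta2^{-n}$ for all
$f\in\mathcal K_n$. Let $d=(d_n)$ be data on $X$, where $d_n$ is the part on
$X_n+t_n$. Let $f_n\in\|d_n\|\,T_{t_n}\mathcal K_n$ approximate $d_n$ as above, and
write
\[
f=\sum_nf_n=\sum_n\chi_{U_n+t_n}f_n+w .
\]
Then $\|w\|_p\le\eta\|d\|$ and $\|f\|_p\le(M+\eta)\|d\|$. On $U_n+t_n$ we have
$w=f-f_n$. By Lemma~\ref{lemjet}, $f$ interpolates $d$ with an error at most
$(1/3+C\eta)\|d\|$, where $C$ depends only on $p$ and $\Sigma$. For small $\eta$ this
is at most $\|d\|/2$, and iteration gives exact interpolation.

\subsection{Dependence on $p$}
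By (i) and (ii), part (b) will follow if we find a set $\Sigma$ which is
interpolating for $PW^p$ and not for $PW^q$. We use the perturbed integers
considered by Lyubarskii and Seip \cite{LS}. For $|\beta|<1/2$ let
$\Sigma=\{0\}\cup\{\pm(k+\beta):k\ge1\}$. By Stirling's formula, its generating
function $S(z)=z\prod_{k\ge1}\bigl(1-z^2/(k+\beta)^2\bigr)$ satisfies
\[
|S(z)|\asymp(1+|z|)^{-2\beta}e^{\pi|y|}\min\bigl(1,\dist(z,\Sigma)\bigr).
\]
By \cite[Theorem~1]{LS}, the restriction map $PW^s\to\ell^s(\Sigma)$, $1<s<\infty$,
is bijective if and only if $(|S(x)|/\dist(x,\Sigma))^s$ is a Muckenhoupt $(A_s)$
weight. This happens exactly when $-1/s'<2\beta<1/s$.

Take $2\beta=1/q$ if $q>p$, and $2\beta=-1/q'$ if $q<p$. The restriction map is then
bijective for $s=p$ and not for $s=q$. It is, however, injective for $s=q$. Indeed,
if $F\in PW^q$ vanishes on $\Sigma$, then $F/S$ is entire and $o(|z|)$, hence
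constant, and $S\notin L^q(\R)$. So $\Sigma$ is not interpolating for $PW^q$. \qed

\begin{thebibliography}{99}

\bibitem{ACHK} D.~Aadi, C.~Cruz, A.~Hartmann, K.~Kellay, \emph{Multiple sampling
and interpolation in Bergman spaces}, arXiv:2202.07263.

\bibitem{ABBH} A.~Aleman, A.~Baranov, Yu.~Belov, H.~Hedenmalm, \emph{Backward shift
and nearly invariant subspaces of Fock-type spaces}, arXiv:2007.06107.

\bibitem{Ba} G.~Battle, \emph{Heisenberg proof of the Balian--Low theorem}, Lett.
Math. Phys. \textbf{15} (1988), 175--177.

\bibitem{BO} B.~Berndtsson, J.~Ortega-Cerd\`a, \emph{On interpolation and sampling
in Hilbert spaces of analytic functions}, J. Reine Angew. Math. \textbf{464} (1995),
109--128.

\bibitem{Be} A.~Beurling, \emph{The collected works of Arne Beurling}, Vol.~2,
Birkh\"auser, Boston, 1989.

\bibitem{BHKM} A.~Borichev, A.~Hartmann, K.~Kellay, X.~Massaneda, \emph{Geometric
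conditions for multiple sampling and interpolation in the Fock space}, Adv. Math.
\textbf{304} (2017), 1262--1295; arXiv:1508.03932.

\bibitem{BS} S.~Brekke, K.~Seip, \emph{Density theorems for sampling and
interpolation in the Bargmann--Fock space III}, Math. Scand. \textbf{73} (1993),
112--126.

\bibitem{CMO} C.~A.~Cruz, X.~Massaneda, J.~Ortega-Cerd\`a, \emph{Multiple sampling
and interpolation in a space of polynomials}, arXiv:2405.19945.

\bibitem{EHR} L.~A.~Escudero, A.~Haimi, J.~L.~Romero, \emph{Multiple sampling and
interpolation in weighted Fock spaces of entire functions}, arXiv:2004.12922.

\bibitem{G} J.~B.~Garnett, \emph{Bounded analytic functions}, Academic Press, New
York, 1981.

\bibitem{HS} H.~Helson, G.~Szeg\H{o}, \emph{A problem in prediction theory}, Ann.
Mat. Pura Appl. \textbf{51} (1960), 107--138.

\bibitem{HNP} S.~V.~Khrushchev, N.~K.~Nikolski, B.~S.~Pavlov, \emph{Unconditional
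bases of exponentials and of reproducing kernels}, Lecture Notes in Math.
\textbf{864}, Springer, 1981, 214--335.

\bibitem{LS} Yu.~Lyubarskii, K.~Seip, \emph{Complete interpolating sequences for
Paley--Wiener spaces and Muckenhoupt's $(A_p)$ condition}, Rev. Mat. Iberoamericana
\textbf{13} (1997), 361--376.

\bibitem{N} N.~K.~Nikolski, \emph{Operators, functions, and systems: an easy
reading}, Vol.~2, Amer. Math. Soc., Providence, 2002.

\bibitem{OS1} J.~Ortega-Cerd\`a, K.~Seip, \emph{Beurling-type density theorems for
weighted $L^p$ spaces of entire functions}, J. Anal. Math. \textbf{75} (1998),
247--266.

\bibitem{OS2} J.~Ortega-Cerd\`a, K.~Seip, \emph{Fourier frames}, Ann. of Math.
\textbf{155} (2002), 789--806.

\bibitem{S} K.~Seip, \emph{Density theorems for sampling and interpolation in the
Bargmann--Fock space I}, J. Reine Angew. Math. \textbf{429} (1992), 91--106.

\bibitem{SW} K.~Seip, R.~Wallst\'en, \emph{Density theorems for sampling and
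interpolation in the Bargmann--Fock space II}, J. Reine Angew. Math. \textbf{429}
(1992), 107--113.

\bibitem{W} O.~Wesler, \emph{An infinite packing theorem for spheres}, Proc. Amer.
Math. Soc. \textbf{11} (1960), 324--326.

\end{thebibliography}

\end{document}
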